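\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\defstyle}[1]{\textbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Ex}[1]{\mathbb E\Big[#1\Big]}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Shift-Coupling Without Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khezeli proved that two random rooted networks which agree on the invariant sigma-field differ by a change of the root. In general, the new root is chosen using extra randomness. We characterize the random rooted networks for which this randomness is never needed. For networks with no symmetries, the condition is that the distribution be singular to every sigma-finite unimodular measure. The same problem is solved for every analytic equivalence relation. In particular, if two distributions agree on the invariant sigma-field and vanish on the sets that meet each class countably, then they are related by a measure isomorphism that preserves every class. The main step shows that such a distribution has non-atomic conditional measures on some measurable partition finer than the relation. Applications include non-randomized extra head schemes on non-unimodular transitive graphs and an invertible version of Thorisson's theorem for Polish groups.
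\end{abstract}

\maketitle

\section{Introduction}

This paper is about the randomness needed to move the root of a random network. Suppose two random rooted networks give the same probability to every event that ignores the root. The main theorem of Khezeli~\cite{Kh} says that the second is then obtained from the first by choosing a new root according to a suitable kernel. It is the network version of the shift-coupling theorems of Aldous and Thorisson~\cite{AT} and Thorisson~\cite{Th}, and it holds for all countable Borel equivalence relations \cite[Theorem~1$'$]{Kh}. Shinko~\cite{Sh} extended it to cardinal algebras. Jaffe~\cite{Ja} proved a version for increasing unions of smooth equivalence relations, and Pratelli and Rigo~\cite{PR} obtained duality formulas for Borel equivalence relations.

These theorems provide a coupling, but not a rule that computes one object from the other. Such a rule may fail to exist. For example, toss a coin with heads probability $p$ at each site of $\mathbb Z^d$ and try to move the origin so as to see the configuration conditioned on a head at the origin. Holroyd and Peres~\cite{HP} proved that this can be done deterministically if and only if $1/p$ is an integer. On the other hand, deterministic rules often exist for diffuse stationary random measures on $\mathbb R^d$ \cite{HP,LT,HM,KhMe}. The setting of~\cite{Kh} has neither a group nor a stationarity assumption, and one is led to the following question.

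\begin{question}
For which distributions does the shift-coupling theorem hold without extra randomness?
\end{question}

Theorem~\ref{thm:networks} answers the question for all random rooted networks. If the network has more than one vertex and no symmetries, the answer is simple: randomness is never needed if and only if the distribution is singular to every sigma-finite unimodular measure. So the obstruction on $\mathbb Z^d$ is caused by unimodularity. On the grandparent graph, for instance, a deterministic rule exists for every $p$.

Theorem~\ref{thm:universal} answers the question for all analytic equivalence relations. These include the orbit relations of Borel actions of Polish groups. On the uncountable classes, the necessary and sufficient condition is that the distribution be \textit{diffuse}; i.e., that it vanish on every Borel set which meets each class in a countable set. Between two diffuse distributions the rule can also be made invertible. With no assumption on the distributions beyond agreement on the invariant events, one can still arrange that in almost every outcome, one of the two objects is computed from the other (Theorem~\ref{thm:shift}).

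The main difficulty is that the classes carry no geometry and no conditional measures, so it is not clear where to find the randomness that replaces the external one. Theorem~\ref{thm:structure} shows that, for every diffuse distribution, the classes can be cut measurably into cells with non-atomic conditional measures. The position inside the cell then serves as the source of randomness.

Section~\ref{sec:basic} recalls the background. The main theorems and some applications are in Section~\ref{sec:main}. Section~\ref{sec:pairs} considers a single prescribed pair of distributions. The cells are constructed in Section~\ref{sec:construction} and the remaining proofs are collected in Section~\ref{sec:proofs}. Section~\ref{sec:analogy} compares the results with those known for point processes and random measures.

\section{Random Rooted Networks and Equivalence Relations}
\label{sec:basic}

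We follow \cite{AL,Kh}. A \defstyle{network} is a connected locally finite graph with marks in a Polish space. The standard Borel spaces of isomorphism classes $[G,o]$ and $[G,o,v]$ of rooted and doubly-rooted networks are denoted by $\mathcal G_*$ and $\mathcal G_{**}$. A \defstyle{random rooted network} $[\bs G,\bs o]$ is a random element of $\mathcal G_*$. A sigma-finite measure $m$ on $\mathcal G_*$ is \defstyle{unimodular} if
\begin{equation}\label{eq:mtp}
\int\sum_{v\in V(G)}g[G,o,v]\,dm=\int\sum_{v\in V(G)}g[G,v,o]\,dm
\end{equation}
for all Borel $g\geq0$. A network is \defstyle{rigid} if its automorphisms fix all vertices. The pairs $([G,o],[G,v])$ form a Borel equivalence relation $R$ on $\mathcal G_*$ with countable classes.

More generally, let $X$ be a standard Borel space and $E$ be an \defstyle{analytic equivalence relation} on $X$; i.e., one that is an analytic subset of $X\times X$. The class of $x$ is $[x]$, and $[A]$ is the union of the classes that meet $A$. The \defstyle{invariant sigma-field} $I$ consists of the Borel sets $A$ with $[A]=A$. For finite measures, write $\mu\approx\nu$ if they agree on $I$, and $\mu\preceq\nu$ if $\mu(A)\leq\nu(A)$ for all $A\in I$. An \defstyle{$E$-coupling} is a coupling carried by $E$. By \cite[Theorems~1 and~2]{Kh}, distributions $\mu,\nu$ on $\mathcal G_*$ differ by a root-change if and only if they have an $R$-coupling, and if and only if $\mu\approx\nu$.

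Analytic sets are measurable for the completion of any sigma-finite measure. The following classical facts will also be used.
\begin{enumerate}[(D1)]
\item If $A,B$ are analytic and $[A]\cap[B]=\emptyset$, then some set in $I$ contains $A$ and misses $B$ \cite[14.14]{Ke}.
\item A Borel set with countable sections is a countable union of graphs of partial Borel maps, and countable-to-one Borel images of Borel sets are Borel. An analytic set with countable sections is covered by countably many Borel graphs \cite[18.10, 35.13]{Ke}.
\item Given a finite measure on the projection of an analytic subset of a product, there is a Borel map that selects a point from almost every section \cite[18.1]{Ke}.
\item The set $\Lambda$ of pairs $(x,\lambda)$, where $\lambda$ is a non-atomic probability measure with $\lambda([x])=1$, is analytic \cite[29.26]{Ke}. Every uncountable analytic set contains a Cantor set, and so carries a non-atomic probability measure.
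\item A Borel equivalence relation with countable classes is the orbit relation of a countable group $\{\gamma_1,\gamma_2,\ldots\}$ of Borel automorphisms \cite{FM}.
\end{enumerate}

We quote two more results. The first follows from the duality theorem for Fuglede's modulus, due to Ambrosio, Di Marino and Savar\'e. Its two cases correspond to the $2$-modulus of $\Sigma$ being zero and being positive.

\begin{lemma}[\cite{ADS}]\label{lem:modulus}
Let $m$ be a finite measure on a Polish space $Z$ and $\Sigma$ be an analytic set of probability measures on $Z$. Then one of the following holds.
\begin{enumerate}[(a)]
\item There is a Borel $h:Z\to[0,\infty]$ with $\int h^2dm<\infty$ and $\int h\,d\lambda=\infty$ for all $\lambda\in\Sigma$.
\item There is a probability measure $P$ on $\Sigma$ with $\int\lambda\,dP(\lambda)\ll m$.
\end{enumerate}
\end{lemma}

All random elements below take values in standard Borel spaces. One of them \defstyle{determines} another if the latter is a.s.\ a Borel function of the former.

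\begin{lemma}[Rokhlin \cite{Ro}]\label{lem:rokhlin}
Assume $W$ determines $Z$ and the conditional law of $W$ given $Z$ is a.s.\ non-atomic. Then there is a uniform random variable $U\in[0,1]$, independent of $Z$, such that $W$ and $(Z,U)$ determine each other.
\end{lemma}

\section{Non-Randomized Shift-Coupling}
\label{sec:main}

This section contains the main statements and their applications. The theorems are proved in Sections~\ref{sec:construction} and~\ref{sec:proofs}.

\subsection{Definitions}

\begin{definition}
Let $Q\subseteq X\times X$ be reflexive and transitive. A \defstyle{$Q$-map} is a Borel map $f:X\to X$ whose graph lies in $Q$. A measure $m$ is \defstyle{$Q$-subinvariant} if $m(f(A))\leq m(A)$ for all $Q$-maps $f$ and Borel sets $A$.
\end{definition}

An $E$-map satisfies $f_*\mu\approx\mu$. It is enough to define an $E$-map almost everywhere, since it can be taken to be the identity on a null Borel set. In the setting of (D5), $E$-subinvariance is just invariance under the group. Indeed, one direction follows by using $\gamma_n$ and $\gamma_n^{-1}$, and the other by splitting $A$ into sets on which $f$ equals some $\gamma_n$.

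\begin{definition}[\cite{BHK,Kh}]
A \defstyle{vertex-shift} assigns to each rooted network $(G,o)$ a vertex $\tau_G(o)$ in such a way that $1_{\{\tau_G(o)=v\}}$ is a well-defined Borel function on $\mathcal G_{**}$. It acts on $\mathcal G_*$ by $[G,o]\mapsto[G,\tau_G(o)]$.
\end{definition}

Thus, vertex-shifts are the root-changes whose kernels take only the values $0$ and $1$. Call a measure on $\mathcal G_*$ \defstyle{shift-subinvariant} if the image of an event under a vertex-shift never has larger measure than the event itself.

\begin{definition}
A subset of $X$ is \defstyle{thin} if it meets every class in a countable set. A measure is \defstyle{diffuse} (along $E$) if it vanishes on all thin Borel sets. Let $X_u$ be the union of the uncountable classes, and $X_c$ be the union of the countable classes that have at least two points.
\end{definition}

The set $X_u$ is the projection of $\Lambda$, so it is analytic, and $X_c$ is a difference of analytic sets. The image of a thin set under an $E$-map is thin.

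\subsection{Main Theorems}

\begin{theorem}[Non-Randomized Root-Change]\label{thm:networks}
Let $[\bs G,\bs o]$ have distribution $\mu$. Every distribution that agrees with $\mu$ on $I$ is the image of $\mu$ under a vertex-shift if and only if both of the following hold.
\begin{description}
\item[(A)] If all vertex-shifts map an event $A$ into itself, then almost surely on $\{[\bs G,\bs o]\in A\}$, one has $[\bs G,v]\in A$ for all vertices $v$.
\item[(S)] The restriction of $\mu$ to the networks that are not vertex-transitive is singular to every sigma-finite shift-subinvariant measure.
\end{description}
If $\bs G$ is a.s.\ rigid and has more than one vertex, these conditions hold if and only if $\mu$ is singular to every sigma-finite unimodular measure.
\end{theorem}

Condition (A) concerns symmetries. For example, a vertex-shift started elsewhere cannot choose between two identical leaves that have a common neighbor.

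\begin{theorem}[General Equivalence Relations]\label{thm:universal}
Let $E$ be an analytic equivalence relation and $\mu$ be a probability measure on $X$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $\nu\approx\mu$, there is an $E$-map $f$ with $f_*\mu=\nu$.
\item The measure $\mu|_{X_u}$ is diffuse, and $\mu|_{X_c}$ is singular to every sigma-finite $E$-subinvariant measure.
\end{enumerate}
\end{theorem}

The first part of the next theorem holds even when these conditions fail. For $E=R$, it strengthens \cite[Theorem~1]{Kh}.

\begin{theorem}[Shift-Coupling]\label{thm:shift}
Let $E$ be an analytic equivalence relation. Probability measures $\mu$ and $\nu$ agree on $I$ if and only if there are $E$-maps $f,g$ and a coupling $(Y_1,Y_2)$ of $\mu$ and $\nu$ such that, almost surely,
\begin{equation}\label{eq:either}
Y_2=f(Y_1)\quad\text{or}\quad Y_1=g(Y_2).
\end{equation}
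If $\mu$ is diffuse, the first equality can be made to hold a.s. If both $\mu$ and $\nu$ are diffuse, both equalities can be made to hold a.s.
\end{theorem}

The last two theorems rest on the following one. The conditional measures of $\mu$ given a Borel map are those in the disintegration of $\mu$ over the fibers of the map.

\begin{theorem}[Structure of Diffuse Measures]\label{thm:structure}
Let $E$ be an analytic equivalence relation. A finite measure $\mu$ is diffuse if and only if there is an $E$-map $\varphi$ such that almost all conditional measures of $\mu$ given $\varphi$ are non-atomic.
\end{theorem}

\subsection{Some Applications}

\begin{proposition}[Extra Head Scheme]\label{prop:head}
Let $H$ be a connected, locally finite, transitive graph whose automorphism group is not unimodular. Obtain $\bs G$ by giving i.i.d.\ marks to its vertices, fix a root $o$, and assume $\bs G$ is a.s.\ rigid. For every event $A$ of positive probability, there is a vertex-shift that turns $[\bs G,o]$ into $[\bs G,o]$ conditioned on $A$.
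\end{proposition}

\begin{proof}
The distribution $\mu$ of $[\bs G,o]$ is trivial on $I$, since i.i.d.\ marks on an infinite transitive graph are ergodic. So the conditioning does not change $\mu$ on $I$. By Theorem~\ref{thm:networks}, it remains to show that $\mu$ is singular to any sigma-finite unimodular measure $m$.

The mass transport principle for transitive graphs \cite[Section~8.2]{LP} gives
\[
\Ex{\sum_v g[\bs G,o,v]}=\Ex{\sum_v g[\bs G,v,o]\Delta(o,v)},
\]
where $\Delta(o,v)\in(0,\infty)$ depends only on $[H,o,v]$, and $\Delta(o,v_0)\neq1$ for some $v_0$. Every $[\bs G,v]$ has distribution $\mu$, so the part of $m$ singular to $\mu$ is carried by an invariant $\mu$-null set. Hence the absolutely continuous part $h\mu$, where $h<\infty$, is unimodular too. Comparing \eqref{eq:mtp} for $h\mu$ with the above formula yields $h[\bs G,o]=\Delta(o,v_0)h[\bs G,v_0]$ a.s. Since $h[\bs G,o]$ and $h[\bs G,v_0]$ have the same law, $h=0$ a.s.
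\end{proof}

\begin{example}
Let $H$ be the grandparent graph; i.e., the $3$-regular tree oriented towards an end, with each vertex also joined to its grandparent. Use Bernoulli marks with any parameter $0<p<1$. For $u\neq v$, the $n$-th generations of descendants of $u$ and $v$ are disjoint sets of size $2^n$. The probability that they contain equally many heads tends to $0$. So $\bs G$ is a.s.\ rigid, and a non-randomized extra head scheme exists. On a Cayley graph, this requires $1/p$ to be an integer \cite[Theorem~20]{HP}.
\end{example}

For group actions, the randomness can be removed with an arbitrarily small change in the shift.

\begin{proposition}[Polish Groups]\label{prop:groups}
Consider a Borel action of a Polish group $\Gamma$ on $X$. Let $\mu\approx\nu$ be probability measures that are diffuse along the orbit relation. Then there is a Borel map $t:X\to\Gamma$ such that $x\mapsto t(x)x$ is an isomorphism from $(X,\mu)$ to $(X,\nu)$.

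Moreover, let $Y$ and $TY$ have laws $\mu$ and $\nu$, where $T$ is a random element of $\Gamma$, and let $N$ be a neighborhood of the identity. Then $t$ can be chosen such that $t(Y^*)\in NTN$ a.s., for some $Y^*$ with law $\mu$ on an extension of the probability space.
\end{proposition}

\begin{proof}
A pair $(Y,T)$ exists by Theorem~\ref{thm:shift} and (D3). Given any such pair, let $Y_1:=Y$ and $Y_2:=TY$. Take $\varphi_i$ from Theorem~\ref{thm:structure} for the law of $Y_i$. By (D3), there are Borel maps $a_i:X\to\Gamma$ with $Y_i=a_i(Y_i)\varphi_i(Y_i)$ a.s. Partition $\Gamma$ into countably many Borel sets $B$ with $BB^{-1}\subseteq N$, and let $\psi_i(x)$ record $\varphi_i(x)$ and the set containing $a_i(x)$. The conditional law of $Y_i$ given $\psi_i(Y_i)$ is still non-atomic.

Apply Lemma~\ref{lem:resample} below to $Y_i$ and $\psi_i$, with the same $W=((Y,T),V)$ for $i=1,2$. The resulting elements satisfy $Y_i^*=b_iY_i$, where $b_i:=a_i(Y_i^*)a_i(Y_i)^{-1}$ and $b_i^{\pm1}\in N$. So $Y_2^*=b_2Tb_1^{-1}Y_1^*$. Each $Y_i^*$ determines $W$, which determines all of these variables. Hence $b_2Tb_1^{-1}=t(Y_1^*)$ for a map $t$ as claimed.
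\end{proof}

\begin{example}
Let $H$ be any uncountable analytic subgroup of $\mathbb R$, possibly of Hausdorff dimension zero, and let $E$ be its coset relation. Since $H$ is dense, invariant Borel sets are Lebesgue-null or conull. Averaging the translates of a thin Borel set over a non-atomic measure on $H$ shows that the set is null. So any two absolutely continuous distributions are related by an isomorphism $f$ with $f(x)-x\in H$. For $H=\mathbb Q$, no $E$-map takes the uniform law on $[0,1]$ to that on $[0,2]$, since the image of $[0,1]$ has length at most $1$.
\end{example}

\subsection{Notes}

Analytic cannot be replaced by coanalytic in Theorem~\ref{thm:shift}. Take two disjoint coanalytic sets that no Borel set separates \cite[Section~35]{Ke}, and let the classes be these two sets and the remaining singletons. Point masses in the two sets agree on $I$ and have no $E$-coupling.

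Couplings carried by a graph and an inverse graph, as in \eqref{eq:either}, appear in the study of extreme doubly stochastic measures~\cite{HW}. For a non-atomic ergodic quasi-invariant measure on a countable Borel equivalence relation, condition (ii) of Theorem~\ref{thm:universal} says that the relation is of type III. The proof in the countable case adapts the classical construction of an invariant measure from bounded Radon--Nikodym derivatives.

\section{Prescribed Pairs of Distributions}
\label{sec:pairs}

Here, both $\mu$ and $\nu$ are given. Choose a thin Borel set of maximal $\mu$-measure. Restricting $\mu$ to it and to its complement gives the unique decomposition $\mu=\mu^c+\mu^d$ in which $\mu^c$ is carried by a thin Borel set and $\mu^d$ is diffuse.

A \defstyle{transverse measure} is a sigma-finite measure on a thin Borel set $C$ that is subinvariant for the restriction $E|_C$. Among the countable unions of Borel sets on each of which $\mu$ is absolutely continuous w.r.t.\ some transverse measure, choose one of maximal measure. Let $\mu^t$ be the restriction of $\mu$ to it. Then $\mu^t\leq\mu^c$, and $\mu-\mu^t$ is singular to all transverse measures.

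To describe the invertible case, we use the Maharam extension~\cite{Ma}. By Lemma~\ref{lem:borel} below, $\mu^c+\nu^c$ is carried by a thin Borel set $C$ with $E|_C$ Borel. Take $(\gamma_n)$ as in (D5) for $E|_C$, and let $\lambda:=\sum_n2^{-n}\gamma_{n*}(\mu^c+\nu^c)$. This measure is quasi-invariant. So, after deleting an invariant null set, there is a Borel cocycle $\rho:E|_C\to(0,\infty)$ with $\lambda(\gamma_nA)=\int_A\rho(x,\gamma_nx)\,d\lambda(x)$ \cite[Section~8]{KM}. Define an equivalence relation $\hat E$ on $C\times(0,\infty)$ by
\[
(x,s)\,\hat E\,(y,t)\iff xEy\ \text{ and }\ s=t\rho(x,y).
\]
Let $\hat\mu$ be the image of $\mu^c$ under $x\mapsto(x,\frac{d\mu^c}{d\lambda}(x))$, and define $\hat\nu$ similarly.

\begin{theorem}[Prescribed Pairs]\label{thm:pairs}
Let $E$ be an analytic equivalence relation and $\mu,\nu$ be probability measures.
\begin{enumerate}[(i)]
\item There is an $E$-map $f$ with $f_*\mu=\nu$ if and only if $\mu\approx\nu$, $\nu^d\preceq\mu^d$ and $g_*\mu^t\leq\nu$ for some $E$-map $g$.
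\item There is such an $f$ that is injective on a conull set if and only if $\mu^d\approx\nu^d$ and $\hat\mu,\hat\nu$ agree on the $\hat E$-invariant Borel sets.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) classifies all distributions up to class-preserving isomorphism. Part (i) is an explicit criterion only when $\mu^t=0$. Otherwise it leaves a packing problem for $\mu^t$, which we do not simplify further. Already on a finite rigid network, this is the problem of packing arbitrary weights into bins of arbitrary sizes.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
(i) If $f_*\mu=\nu$, then $f_*\mu^c$ is carried by a thin set, so $f_*\mu^c\leq\nu^c$. Thus $\mu^c\preceq\nu^c$, and the three conditions follow.

Conversely, the conditions imply $\mu^c\preceq\nu^c$ and $g_*\mu^t\leq\nu^c$. So $\mu':=\mu^c-\mu^t\preceq\nu':=\nu^c-g_*\mu^t$. By (D1), every $E|_C$-invariant Borel subset of $C$ is the trace of a set in $I$. Hence Lemma~\ref{lem:pack} below applies to $Q=E|_C$ and gives an $E$-map $h$ with $h_*\mu'\leq\nu'$. The remainder $\nu-g_*\mu^t-h_*\mu'$ agrees with $\mu^d$ on $I$, so it is the image of $\mu^d$ under an $E$-map by Theorem~\ref{thm:shift}. Since $\mu^t,\mu'$ and $\mu^d$ are mutually singular, the three maps can be glued.

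(ii) Let $u:=d\mu^c/d\lambda$ and $v:=d\nu^c/d\lambda$. For Borel $A\subseteq\{u>0\}$, the definition of $\rho$ gives
\begin{equation}\label{eq:maharam}
\gamma_{n*}(\mu^c|_A)=\nu^c|_{\gamma_nA}\iff u(x)=v(\gamma_nx)\rho(x,\gamma_nx)\text{ for a.e.\ }x\in A.
\end{equation}
If $f$ is invertible, the argument in (i), applied to $f$ and its inverse, gives $f_*\mu^c=\nu^c$ and $f_*\mu^d=\nu^d$. By \eqref{eq:maharam} on the sets $\{f=\gamma_n\}$, the map $f$ lifts to an $\hat E$-coupling of $\hat\mu$ and $\hat\nu$.

Conversely, Theorem~\ref{thm:shift} handles the diffuse parts. If $\mu^c\neq0$, it also gives an $\hat E$-coupling of $\hat\mu$ and $\hat\nu$. So the right side of \eqref{eq:maharam} holds for some $n$ and some $A$ with $\mu^c(A)>0$. Match $A$ with $\gamma_nA$ and remove them from $\mu^c$ and $\nu^c$ respectively. The remainders satisfy the same hypothesis. An exhaustion, as in the proof of Lemma~\ref{lem:coupling}, completes the proof.
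\end{proof}

\section{A Construction of Cells with Non-Atomic Measures}
\label{sec:construction}

This section proves Theorem~\ref{thm:structure}, using only Section~\ref{sec:basic}. We first find a random point $y$ in the class of $x$ such that $x$ is non-atomic given $y$. Then we make the digits of $y$ functions of $x$, one at a time.

Identify $X$ with $\{0,1\}^{\mathbb N}$; if $X$ is countable, there is no nonzero diffuse measure. Let $x|_k$ be the first $k$ digits of $x$, and $\mathcal P_k$ be the partition by these digits. For a probability measure $\pi$ on pairs $(x,y)$, let $\pi^y$ be the conditional law of $x$ given $y$. Call $\pi$ \defstyle{spread} if $\pi^y$ is a.s.\ non-atomic. If $\pi$ is spread and $\pi'\ll\pi$, then $\pi'$ is spread. Put
\[
c_k(\pi):=\int\sum_{B\in\mathcal P_k}\pi^y(B)^2\,d\pi.
\]
As $k\to\infty$, this decreases to $\int\sum_z\pi^y(\{z\})^2d\pi$. So $\pi$ is spread if and only if $c_k(\pi)\to0$. Completing the square shows that
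\begin{equation}\label{eq:variational}
c_k(\pi)=\sum_{B\in\mathcal P_k}\sup_g\int\big(2\cdot1_B(x)-g(y)\big)g(y)\,d\pi,
\end{equation}
where $g$ ranges over the continuous functions $X\to[0,1]$. Therefore $c_k$ is lower semicontinuous under weak convergence. It is also continuous w.r.t.\ the total variation distance between the laws of $(x|_k,y)$.

\begin{lemma}\label{lem:spread}
If $\mu\neq0$ is diffuse, then there is a spread probability measure that is carried by a compact subset of $E$ and has first marginal $\mu|_A/\mu(A)$, for some Borel set $A$ with $\mu(A)>0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:modulus} to $\mu$ and the set $\Sigma$ of non-atomic probability measures carried by a single class, which is analytic by (D4). In case (a), each set $\{h\leq n\}$ is thin, since otherwise it would carry a member of $\Sigma$. These sets cover almost all of $X$, a contradiction. So (b) holds.

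The measure $\pi:=\int\lambda\otimes\lambda\,dP(\lambda)$ is carried by $E$, and its first marginal is absolutely continuous w.r.t.\ $\mu$. It is spread, because $\pi^y$ is a mixture of non-atomic measures. Choose a compact $K\subseteq E$ with $\pi(K)>0$. Let $r$ be the density of the first marginal of $\pi|_K$ and let $A:=\{r>0\}$. Then $(\mu(A)r(x))^{-1}\pi|_K$ has the required properties.
\end{proof}

The dichotomy used in this proof is related to Mokobodzki's theorem on analytic bands of measures \cite[Chapter~IX]{KL}. The next lemma is a version of the approximate purification of mixed strategies by Aumann, Katznelson, Radner, Rosenthal and Weiss~\cite{AKRRW}. Its absolute continuity conclusion is what allows it to be iterated.

\begin{lemma}\label{lem:purify}
Let $\pi$ be spread, $n,k\in\mathbb N$ and $\epsilon>0$. There is a probability measure $\pi'\ll\pi$, with the same first marginal, such that $x$ determines $y|_n$ under $\pi'$, and the laws of $(x|_k,y)$ under $\pi$ and $\pi'$ are within $\epsilon$ in total variation.
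\end{lemma}

\begin{proof}
For each $x$, divide $[0,1)$ into consecutive half-open intervals, indexed by $D\in\mathcal P_n$, with lengths $\pi(y\in D\mid x)$. Let $J(x,y)$ be the interval whose index contains $y$, and $q(x,y)$ be its length. Then $q>0$ $\pi$-a.e. Given $l$, let $(U_B)_{B\in\mathcal P_l}$ be independent and uniform in $[0,1)$. For $x\in B\in\mathcal P_l$, put
\[
L(x,y):=1_{\{U_B\in J(x,y)\}}/q(x,y),
\]
with $L:=0$ where $q=0$. For every outcome of $(U_B)$, the integral of $L(x,\cdot)$ against the conditional law of $y$ given $x$ is $1$. Also, $L(x,\cdot)$ vanishes outside one cell of $\mathcal P_n$. So $L\pi$ has all of the claimed properties, except perhaps the last one.

Let $\mathbb E$ denote expectation over $(U_B)$. Where $q>0$, the variable $L(x,y)$ has mean $1$ and variance at most $1/q(x,y)$. Moreover, $L(x,y)$ and $L(x',y)$ are independent when $x,x'$ lie in different cells of $\mathcal P_l$. Hence, for $S\in\mathcal P_k$ and $\delta>0$,
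\[
\Ex{\Big(\int_S1_{\{q\geq\delta\}}(L-1)\,d\pi^y\Big)^2}\leq\frac1\delta\sum_{B\in\mathcal P_l}\pi^y(B)^2.
\]
Use the Cauchy--Schwarz inequality, and the bound $\mathbb E|L-1|\leq2$ on $\{q<\delta\}$. This gives
\[
\Ex{\sum_{S\in\mathcal P_k}\int\Big|\int_S(L-1)\,d\pi^y\Big|\,d\pi}\leq2\pi(q<\delta)+2^k\sqrt{c_l(\pi)/\delta}.
\]
The quantity under the expectation is the total variation norm in question. Choose $\delta$ small and then $l$ large so that the right side is less than $\epsilon$. Then $\pi':=L\pi$ works for some outcome of $(U_B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
A fiber of an $E$-map lies in one class, so it meets a thin set in a countable set. This proves the `if' part.

Let $\mu\neq0$ be diffuse. Take $\pi_0$ from Lemma~\ref{lem:spread}, carried by a compact $K\subseteq E$ and with first marginal $\alpha:=\mu|_A/\mu(A)$. We construct integers $k_1<k_2<\cdots$ and probability measures $\pi_n\ll\pi_{n-1}$ with first marginal $\alpha$ such that $x$ determines $y|_n$ under $\pi_n$ and
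\begin{equation}\label{eq:collision}
c_{k_j}(\pi_n)<1/j,\qquad j=1,\ldots,n.
\end{equation}
Given $\pi_{n-1}$, which is spread, choose $k_n$ so large that $c_{k_n}(\pi_{n-1})<1/n$. Apply Lemma~\ref{lem:purify} with $k=k_n$. By \eqref{eq:variational}, all $n$ strict inequalities are preserved if $\epsilon$ is small enough.

Write $y|_n=\varphi_n(x)$ $\pi_n$-a.s. Since $\pi_{n+1}\ll\pi_n$, the word $\varphi_{n+1}(x)$ extends $\varphi_n(x)$ for $\alpha$-a.e.\ $x$. So these words define a Borel map $\varphi$. Under $\pi_n$, the points $y$ and $\varphi(x)$ share their first $n$ digits. Hence $\pi_n$ converges weakly to $\pi_\infty:=(\mathrm{id},\varphi)_*\alpha$. Since $K$ is closed, $\pi_\infty(K)=1$, and so $\varphi(x)Ex$ for $\alpha$-a.e.\ $x$. Lower semicontinuity and \eqref{eq:collision} give $c_{k_j}(\pi_\infty)\leq1/j$ for all $j$. Thus $\pi_\infty$ is spread, which is the claim for $\mu|_A$.

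Restrictions of $\mu$ are diffuse. So a maximal family of disjoint sets $A$ of positive measure for which the claim holds is countable and covers almost all of $X$. Glue the corresponding maps. The conditional measures of $\mu$ given the resulting map are countable mixtures of non-atomic measures, and hence are non-atomic.
\end{proof}

\section{Proofs}
\label{sec:proofs}

It remains to prove Theorems~\ref{thm:networks}, \ref{thm:universal} and~\ref{thm:shift}, and the lemmas used earlier.

\subsection{Couplings}

\begin{lemma}\label{lem:borel}
Let $\mu$ be a finite measure.
\begin{enumerate}[(i)]
\item Every thin Borel set $C$ has a Borel subset $C'$ such that $\mu(C\setminus C')=0$ and $E\cap(C'\times C)$ is Borel.
\item There is $D\in I$, disjoint from $X_u$, such that $D\cup X_u$ is conull and $E|_D$ is Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (D2), $E|_C$ is covered by the graphs of Borel maps $g_n:C\to C$. The sets $\{x:xEg_n(x)\}$ are analytic, so they all become Borel after one null Borel set is deleted.

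(ii) Take a Borel subset of $X\setminus X_u$ of full measure in it. By (D1), it lies in some $C\in I$ that misses $X_u$. Apply (i) and put $D:=[C']$. The sets $D$ and $E|_D$ are countable-to-one projections of the Borel sets $E\cap(C'\times C)$ and $\{(x,y,z):x\in C',\,xEy,\,xEz\}$. So they are Borel.
\end{proof}

The next lemma provides the randomized coupling that we start from. Its first step can also be deduced from Kellerer's duality theorem~\cite{Kel}; compare \cite{Ja,PR}.

\begin{lemma}\label{lem:coupling}
Finite measures $\mu\approx\nu$ have an $E$-coupling.
\end{lemma}

\begin{proof}
Assume $\mu\neq0$. Put $\mu$ and $\nu$ on the two halves of $X\times\{1,2\}$, and apply Lemma~\ref{lem:modulus} to $\Sigma:=\{\frac12(\delta_{(x,1)}+\delta_{(y,2)}):xEy\}$. In case (a), no point of the $\mu$-conull set $\{h(\cdot,1)<\infty\}$ is equivalent to a point of the $\nu$-conull set $\{h(\cdot,2)<\infty\}$. By (D1), this contradicts $\mu\approx\nu$. So there is a probability measure on $E$ whose marginals have densities w.r.t.\ $\mu$ and $\nu$. Restrict it to the pairs at which both densities are at most a large number $M$, and divide by $M$. This gives a nonzero measure on $E$ with marginals at most $\mu$ and $\nu$.

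We finish by \defstyle{exhaustion}. Subtract the marginals and repeat, each time taking a piece with at least half of the supremum of the available masses. The masses taken are summable, so these suprema tend to zero. A piece available for the final remainders is available at every step, so it is zero. Since the final remainders agree on $I$, they vanish by the first paragraph.
\end{proof}

\begin{lemma}\label{lem:resample}
Let $\psi$ be a Borel map such that the conditional law of $Y$ given $\psi(Y)$ is a.s.\ non-atomic. Let $W=(W_0,V)$, where $W_0$ determines $Y$ and $V$ is a uniform random variable independent of $W_0$. Then there is $Y^*$, with the same law as $Y$, such that $\psi(Y^*)=\psi(Y)$ a.s.\ and $Y^*$ and $W$ determine each other.
\end{lemma}

\begin{proof}
Let $Z:=\psi(Y)$. By Lemma~\ref{lem:rokhlin}, there are Borel maps $q,u$ such that $Y=q(Z,u(Y))$ a.s.\ and $u(Y)$ is uniform and independent of $Z$. Because of $V$, that lemma also applies to $W$ and $Z$, and gives a uniform variable $U$. Put $Y^*:=q(Z,U)$. Then $(Z,U,Y^*)$ has the law of $(Z,u(Y),Y)$. So $Z=\psi(Y^*)$ and $U=u(Y^*)$ a.s., and the claims follow.
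\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
A coupling satisfying \eqref{eq:either} is an $E$-coupling, so it forces $\mu\approx\nu$. Conversely, let $\mu\approx\nu$, and let $W_0=(Y_1,Y_2)$ be an $E$-coupling with law $\pi$.

If $\mu$ is diffuse, apply Lemma~\ref{lem:resample} to $Y_1$ and the map of Theorem~\ref{thm:structure}. Then $(Y_1^*,Y_2)$ is an $E$-coupling in which $Y_1^*$ determines $Y_2$. If $\nu$ is diffuse too, do the same for $Y_2$, with the same $W$. Then $(Y_1^*,Y_2^*)$ is an $E$-coupling whose components determine each other.

In the general case, choose a thin Borel set $C$ such that $E|_C$ is Borel and $\mu+\nu$ is diffuse outside $C$. Split $\pi$ into its restrictions to $(X\setminus C)\times X$, $C\times(X\setminus C)$ and $C\times C$. By the diffuse case, the first two can be replaced, without changing their marginals, by measures carried by $\{y=f(x)\}$ and $\{x=g(y)\}$ respectively. This defines $f$ and $g$ outside $C$.

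Let $\alpha_0\approx\beta_0$ be the marginals of the third part, and take $(\gamma_n)$ as in (D5) for $E|_C$. We use Thorisson's greedy construction (see \cite{HP,Sh}):
\[
\chi_n:=\alpha_{n-1}\wedge(\gamma_n^{-1})_*\beta_{n-1},\qquad\alpha_n:=\alpha_{n-1}-\chi_n,\qquad\beta_n:=\beta_{n-1}-\gamma_{n*}\chi_n.
\]
The measures $\alpha_n$ and $(\gamma_n^{-1})_*\beta_n$ are mutually singular. So there is a Borel set $A_n\subseteq C$ with $\alpha_n(A_n)=\beta_n(B_n)=0$, where $B_n:=\gamma_n(C\setminus A_n)$. The limits of $\alpha_n$ and $\beta_n$ agree on $I$, so they have an $E$-coupling. This coupling is zero, since every $(x,y)\in E|_C$ satisfies $x\in A_n$ or $y\in B_n$ for some $n$. Therefore $\sum_n(\mathrm{id},\gamma_n)_*\chi_n$ couples $\alpha_0$ and $\beta_0$.

On $C$, let $f(x):=\gamma_nx$ for the least $n$ with $x\in A_n$, and $g(y):=\gamma_n^{-1}y$ for the least $n$ with $y\in B_n$. Use the identity when there is no such $n$. For $k<n$, one has $\chi_n\leq\alpha_k$ and $\gamma_{n*}\chi_n\leq\beta_k$. So $\chi_n$-a.e.\ $x$ satisfies $x\notin A_k$ and $\gamma_nx\notin B_k$ for all $k<n$. For such $x$, either $f(x)=\gamma_nx$ or $g(\gamma_nx)=x$. This proves \eqref{eq:either}.
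\end{proof}

\subsection{Countable Classes}

In this subsection, $E$ is Borel with countable classes and $Q\subseteq E$ is Borel, reflexive and transitive. Take $(\gamma_n)$ as in (D5). Let $D_n:=\{x:(x,\gamma_nx)\in Q\}$, and let $g_n$ be the $Q$-map equal to $\gamma_n$ on $D_n$ and to the identity elsewhere. For a Borel set $A$, define the Borel sets
\[
A^\uparrow:=\bigcup_ng_n(A),\qquad A^\circ:=\{x:[x]\subseteq A\}.
\]
Note that $A^\circ\in I$ and $(A^\uparrow)^\uparrow=A^\uparrow$. Also, $A^\uparrow=A$ if and only if all $Q$-maps send $A$ into itself. The general form of Condition (A) is
\begin{equation}\label{eq:access}
\mu(A\setminus A^\circ)=0\quad\text{whenever }A^\uparrow=A.
\end{equation}
It holds automatically if $Q=E$.

\begin{lemma}\label{lem:pack}
Let $\mu\preceq\nu$ be finite measures. If $\mu$ satisfies \eqref{eq:access} and is singular to every sigma-finite $Q$-subinvariant measure, then $f_*\mu\leq\nu$ for some $Q$-map $f$.
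\end{lemma}

\begin{proof}
The hypotheses are preserved when a restriction of $\mu$ and its image under a $Q$-map are subtracted from $\mu$ and $\nu$. So, by exhaustion, it is enough to assume $\mu\neq0$ and find $A$ and $f$ with $\mu(A)>0$ and $f_*(\mu|_A)\leq\nu$.

Let $\nu_n(A):=\nu(\gamma_n(A\cap D_n))$, and let $m$ be the least measure that dominates all $\nu_n$. That is, $m(A)=\sup\sum_n\nu_n(A_n)$ over the Borel partitions $(A_n)$ of $A$. For any $Q$-map $g$, splitting $A$ into sets on which $g=\gamma_n$ shows that $\nu(g(A))\leq m(A)$. In particular, $\nu\leq m$. If $f$ is a $Q$-map and $(B_n)$ is a Borel partition of $f(A)$, then
\[
\sum_n\nu_n(B_n)\leq\sum_n\nu\big(g_n\circ f(A\cap f^{-1}B_n)\big)\leq\sum_nm(A\cap f^{-1}B_n)=m(A).
\]
Hence $m$ is $Q$-subinvariant, although it need not be sigma-finite.

Choose a $\mu$-conull Borel set $C$ on which each $\nu_n$ has a density $h_n$ w.r.t.\ $\mu$. If $h_n\geq1$ on a set $A\subseteq C$ of positive measure, then $g_{n*}(\mu|_A)\leq\nu$ and we are done. Otherwise, $m\leq\mu$ on $C$, and so $m$ is sigma-finite on $C^\uparrow$. By \eqref{eq:access}, the invariant set $U:=(C^\uparrow)^\circ$ is $\mu$-conull. The measure $m|_U$ is sigma-finite and $Q$-subinvariant, so it is singular to $\mu$. Since $m\leq\mu$ on $C$, it follows that $m(C\cap U)=0$. But $U=(C\cap U)^\uparrow$, so $\nu(U)\leq m(U)=0<\mu(U)$. This contradicts $\mu\preceq\nu$.
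\end{proof}

\begin{proposition}\label{prop:countable}
Let $\mu$ be a finite measure. Every $\nu\approx\mu$ is the image of $\mu$ under a $Q$-map if and only if \eqref{eq:access} holds and $\mu|_{X_c}$ is singular to every sigma-finite $Q$-subinvariant measure.
\end{proposition}

\begin{proof}
($\Leftarrow$) All Borel subsets of $X\setminus X_c$ are invariant, so $\mu=\nu$ there. On $X_c$, apply Lemma~\ref{lem:pack} and compare the total masses.

($\Rightarrow$) We may assume $\mu$ is a probability measure. Let $A^\uparrow=A$. By (D2), there is an $E$-map $g$ with $g^{-1}(A)=A^\circ$. If $f$ is a $Q$-map with $f_*\mu=g_*\mu$, then $\mu(A)\leq f_*\mu(A)=\mu(A^\circ)$. This proves \eqref{eq:access}.

Now let $m$ be sigma-finite and $Q$-subinvariant. For a finite measure $\nu$, let $w_\nu:X\to[0,\infty]$ be its density w.r.t.\ $m$, with value $\infty$ on an $m$-null set that carries the singular part. Write $w:=w_\mu$. We claim that if $\nu=f_*\mu$ for a $Q$-map $f$, then
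\begin{equation}\label{eq:monotone}
w_\nu\circ f\geq w\qquad\mu\text{-a.e.}
\end{equation}
Indeed, for $0<s<t<\infty$, the set $A:=\{w\geq t,\ w_\nu\circ f\leq s\}$ satisfies
\[
\mu(A)\leq\nu(f(A))\leq s\,m(f(A))\leq s\,m(A)\leq\tfrac st\,\mu(A),
\]
and so is $\mu$-null.

Next, we show that $w$ is essentially invariant. For $0<s<t<\infty$, let $a:=\mu(w<s\mid I)$ and $b:=\mu(w>t\mid I)$. Choose $0<\delta<1$ with $(1+\delta)s\leq t$ and put
\[
\nu:=\big(1+\delta b1_{\{w<s\}}-\delta a1_{\{w>t\}}\big)\mu.
\]
Then $\nu\approx\mu$, and one can take $w_\nu$ such that $\{w_\nu>t\}\subseteq\{w>t\}$. By the hypothesis and \eqref{eq:monotone},
\[
\mu(w>t)\leq\nu(w_\nu>t)\leq\mu(w>t)-\delta\int ab\,d\mu.
\]
So $ab=0$ a.e. Using all rational $s<t$, the conditional law of $w$ given $I$ is a point mass. Thus $w=u$ $\mu$-a.e.\ for an $I$-measurable function $u$. Since $u\circ f=u$, \eqref{eq:monotone} now implies
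\begin{equation}\label{eq:lower}
w_\nu\geq u\quad\nu\text{-a.e., for every }\nu\approx\mu.
\end{equation}

Suppose $\mu|_{X_c}$ is not singular to $m$. Then $X_c\cap\{0<w=u<\infty\}$ has positive $\mu$-measure. Using a countable family of Borel sets that separates points, choose a Borel subset $B$ of it and an index $n$ with $\mu(B)>0$ and $B\cap\gamma_nB=\emptyset$. The measure
\[
\nu:=\mu-\tfrac12\mu|_B+\tfrac12\gamma_{n*}(\mu|_B)
\]
satisfies $\nu\approx\mu$, $\nu(B)>0$ and $w_\nu=u/2$ a.e.\ on $B$. This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{The Two Characterizations}

\begin{proof}[Proof of Theorem~\ref{thm:networks}]
Let $F\subseteq\mathcal G_{**}$ consist of those $[G,o,v]$ for which every automorphism that fixes $o$ also fixes $v$. It is Borel, being the set where $\sum_u1_{\{[G,o,u]=[G,o,v]\}}=1$. Let $Q\subseteq R$ be its image under the countable-to-one map $p[G,o,v]:=([G,o],[G,v])$. Then $Q$ is Borel, reflexive and transitive.

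A vertex-shift satisfies $[G,o,\tau_G(o)]\in F$, so it acts as a $Q$-map. Conversely, for a $Q$-map $f$, (D2) gives a Borel map $\sigma:\mathcal G_*\to F$ with $p(\sigma(x))=(x,f(x))$. Exactly one vertex $v$ satisfies $[G,o,v]=\sigma[G,o]$, and $\tau_G(o):=v$ defines a vertex-shift that acts as $f$. So the first claim is Proposition~\ref{prop:countable}.

The rigid networks form an invariant Borel set. On this set, $Q=R$, so (A) holds and shift-subinvariance means invariance under the group in (D5). Moreover, $p$ is a bijection onto $R$ there, and the vertices of $G$ correspond bijectively to the points of the class of $[G,o]$. Decomposing $R$ into disjoint pieces of the graphs of the $\gamma_n$ then shows that invariance under the group is equivalent to \eqref{eq:mtp}. Both properties are preserved by restriction to invariant sets. Finally, a rigid network with more than one vertex is not transitive. This proves the second claim.
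\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $D$ from Lemma~\ref{lem:borel}. Since $D$ is invariant, each of (i) and (ii) holds for $\mu$ if and only if it holds for both $\mu|_D$ and $\mu|_{X\setminus D}$. On $D$, the equivalence is Proposition~\ref{prop:countable} with $Q=E|_D$. So assume $\mu$ is carried by $X_u$.

If $\mu$ is diffuse, (i) follows from Theorem~\ref{thm:shift}. Conversely, assume (i). By (D3) and (D4), there is a Borel map $x\mapsto\lambda_x$ with $(x,\lambda_x)\in\Lambda$ a.e. The measure $\nu:=\int\lambda_x\,d\mu(x)$ is diffuse and $\nu\approx\mu$. So $\nu=f_*\mu$ for some $E$-map $f$. If $C$ is thin and Borel, then $f(C)$ is thin and analytic. Hence $\mu(C)\leq\nu(f(C))=0$, and $\mu$ is diffuse.
\end{proof}

\section{Analogous Results for Point Processes and Random Measures}
\label{sec:analogy}

On $\mathbb R^d$, non-randomized shift-couplings between Palm distributions correspond to balancing allocations. Holroyd and Peres~\cite{HP} constructed allocations from the Lebesgue measure to an ergodic point process. Last and Thorisson~\cite{LT} allowed any non-atomic source, given an auxiliary point process. Huesmann and M\"uller~\cite{HM} treated sources that do not charge small sets. Khezeli and Mellick~\cite{KhMe} obtained the auxiliary process as a factor when there is no invariant direction.

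To see the connection with Theorem~\ref{thm:shift}, let $(\Phi,\Psi)$ be an ergodic stationary pair of random measures with positive finite intensities. Assume that, a.s., $\Phi$ is non-atomic and no nonzero translation fixes the pair. Only countably many translations take a sample into a given thin set, so the Palm distribution of the pair w.r.t.\ $\Phi$ is diffuse along the orbits. By ergodicity, the two Palm distributions agree on $I$. Theorem~\ref{thm:shift} then gives a non-randomized shift-coupling, which in this case is known from~\cite{KhMe}.

In \cite{LT,KhMe}, the auxiliary point process cuts the space into cells, and the random measure supplies a non-atomic measure on each cell. Theorem~\ref{thm:structure} provides such cells with no group, no local compactness and no stationarity. For networks, the density inequality \eqref{eq:monotone} plays the role of the counting argument in~\cite{HP}: a deterministic rule can merge masses but cannot split them. Theorem~\ref{thm:networks} shows that, apart from symmetries, the existence of a measure against which these masses can be compared is the only obstruction.

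\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem{AT} D.~Aldous and H.~Thorisson, \emph{Shift-coupling}, Stochastic Process. Appl. \textbf{44} (1993), 1--14.

\bibitem{ADS} L.~Ambrosio, S.~Di Marino and G.~Savar\'e, \emph{On the duality between $p$-modulus and probability measures}, J. Eur. Math. Soc. \textbf{17} (2015), 1817--1853.

\bibitem{AKRRW} R.~J. Aumann, Y.~Katznelson, R.~Radner, R.~W. Rosenthal and B.~Weiss, \emph{Approximate purification of mixed strategies}, Math. Oper. Res. \textbf{8} (1983), 327--341.

\bibitem{BHK} F.~Baccelli, M.-O. Haji-Mirsadeghi and A.~Khezeli, \emph{Eternal family trees and dynamics on unimodular random graphs}, in Unimodularity in Randomly Generated Graphs, Contemp. Math. \textbf{719}, 2018.

\bibitem{FM} J.~Feldman and C.~C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. I}, Trans. Amer. Math. Soc. \textbf{234} (1977), 289--324.

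\bibitem{HW} K.~Hestir and S.~C. Williams, \emph{Supports of doubly stochastic measures}, Bernoulli \textbf{1} (1995), 217--243.

\bibitem{HP} A.~E. Holroyd and Y.~Peres, \emph{Extra heads and invariant allocations}, Ann. Probab. \textbf{33} (2005), 31--52.

\bibitem{HM} M.~Huesmann and B.~M\"uller, \emph{Transportation of random measures not charging small sets}, arXiv:2303.00504.

\bibitem{Ja} A.~Q. Jaffe, \emph{A strong duality principle for equivalence couplings and total variation}, arXiv:2207.14239.

\bibitem{Ke} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KL} A.~S. Kechris and A.~Louveau, \emph{Descriptive set theory and the structure of sets of uniqueness}, Cambridge University Press, 1987.

\bibitem{KM} A.~S. Kechris and B.~D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. \textbf{1852}, Springer, 2004.

\bibitem{Kel} H.~G. Kellerer, \emph{Duality theorems for marginal problems}, Z. Wahrsch. Verw. Gebiete \textbf{67} (1984), 399--432.

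\bibitem{Kh} A.~Khezeli, \emph{Shift-coupling of random rooted graphs and networks}, in Unimodularity in Randomly Generated Graphs, Contemp. Math. \textbf{719}, 2018; arXiv:1703.06619.

\bibitem{KhMe} A.~Khezeli and S.~Mellick, \emph{On the existence of balancing allocations and factor point processes}, arXiv:2303.05137.

\bibitem{LT} G.~Last and H.~Thorisson, \emph{Transportation of diffuse random measures on $\mathbb R^d$}, arXiv:2112.13053.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem{Ma} D.~Maharam, \emph{Incompressible transformations}, Fund. Math. \textbf{56} (1964), 35--50.

\bibitem{PR} L.~Pratelli and P.~Rigo, \emph{Some duality results for equivalence couplings and total variation}, Electron. Commun. Probab. \textbf{29} (2024).

\bibitem{Ro} V.~A. Rokhlin, \emph{On the fundamental ideas of measure theory}, Mat. Sbornik \textbf{25(67)} (1949), 107--150.

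\bibitem{Sh} F.~Shinko, \emph{Equidecomposition in cardinal algebras}, arXiv:2002.09076.

\bibitem{Th} H.~Thorisson, \emph{Transforming random elements and shifting random fields}, Ann. Probab. \textbf{24} (1996), 2057--2064.

\end{thebibliography}

\end{document}
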